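\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,mathrsfs}
\newtheorem{iTheorem}{Theorem}
\newtheorem{iCor}{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\GK}{\mathcal{GK}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\dM}{d\mathcal M}
\newcommand{\dJ}{d\mathcal J}
\newcommand{\tX}{\mathscr X}
\newcommand{\tA}{\mathscr A}
\newcommand{\bG}{\mathbf G}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\Aut}{\mathrm{Aut}_{\rm red}}
\newcommand{\DF}{\mathrm{DF}}
\DeclareMathOperator{\tr}{tr}
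\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[cscGK structures and Poisson K-polystability]{Generalized K\"ahler structures of constant scalar curvature and Poisson K-polystability in arbitrary K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The semiclassical Yau--Tian--Donaldson conjecture of Apostolov, Pym and Streets relates Poisson K-polystability to the existence of constant scalar curvature generalized K\"ahler (cscGK) structures with small Poisson tensor. They proved that stability implies existence on K\"ahler--Einstein Fano manifolds. We treat the opposite implication on every compact K\"ahler manifold, for the generalized K\"ahler classes obtained by deforming any K\"ahler class. Existence implies semistability, and equivariant polystability, on smooth Poisson test configurations. Over a cscK manifold it forces the Poisson tensor to be polystable. We also prove that cscGK structures minimize the Mabuchi energy, whatever the size of the Poisson tensor. The proofs replace weak geodesics by approximate geodesics built from a twisted pluriclosed flow.
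\end{abstract}

\maketitle

\section{Introduction}

\subsection{The semiclassical Yau--Tian--Donaldson conjecture}
Let $X=(M,J)$ be a compact complex $n$-manifold with a K\"ahler class $\alpha$. A \emph{symplectic generalized K\"ahler (GK) structure} is a symplectic form $F$ taming $J$ such that $I=-F^{-1}J^*F$ is integrable. It determines a metric $g$, a torsion three-form $H$ and a holomorphic Poisson tensor $\sigma$. We write $\GK_\sigma$ for the space of structures with given $\sigma$, and $\GK_{\sigma,\alpha}$ for those with $[F]=\alpha$. The structure is \emph{cscGK} if
\[
\mathrm{Gscal}=\mathrm{Scal}_g-\tfrac1{12}|H|^2+2d^*df-|df|^2,\qquad f=\log(dV_F/dV_g),
\]
is constant.

Apostolov, Pym and Streets \cite{APS} call a K\"ahler test configuration $(\tX,\tA)\to\PP^1$ \emph{Poisson} if $\sigma$ extends to an invariant Poisson structure $\Sigma$ tangent to the fibres. It is a \emph{Poisson product} if its central fibre is isomorphic to $(X,\sigma,\alpha)$. The triple is \emph{Poisson K-polystable} if the Donaldson--Futaki invariant $\DF$ is nonnegative on Poisson test configurations and vanishes only on Poisson products. They conjecture that this holds if and only if $(X,\lambda\sigma,\alpha)$ admits a cscGK structure for all small $\lambda\in\C$. When $\alpha$ is a polarization containing a cscK metric, they expect existence to be equivalent to polystability of $\sigma$ under the reduced automorphism group $\Aut(X)$ \cite[Conjecture 4.5]{APS}. Their main theorem is that stability implies existence when $X$ is a K-polystable Fano manifold and $\alpha=2\pi c_1(X)$.

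In the other direction there are obstructions of Futaki and Matsushima type \cite{ASU,Go2}, and toric structures are treated in \cite{ASU}. These say nothing when $\sigma$ has finite stabilizer. An example is the Poisson structure of a nodal cubic on $\PP^2\times Y$, with $Y$ a cscK manifold without holomorphic vector fields. The difficulty is the lack of a theory of weak GK geodesics; see \cite[Remark 4.4]{APS}.

\subsection{From existence to stability}
The analogue of a K\"ahler class is a path component of $\GK_{\sigma,\alpha}$. For small $\lambda$ we denote by $\cC_{\lambda\sigma,\alpha}\subset\GK_{\lambda\sigma,\alpha}$ the component obtained by deforming the K\"ahler forms in $\alpha$ (Definition~\ref{d:class}). Its elements need not be close to any K\"ahler form.

\begin{iTheorem}\label{t:main}
Let $(X,\sigma,\alpha)$ be any compact K\"ahler holomorphic Poisson manifold, and let $\T$ be a maximal compact torus in $\Aut(X,\sigma)$. Suppose that
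\begin{equation}\tag{$*$}\label{hyp}
\cC_{\lambda\sigma,\alpha}\text{ contains a cscGK structure for a sequence of nonzero }\lambda\to0.
\end{equation}
Then $\DF(\tX,\tA)\ge0$ for every Poisson K\"ahler test configuration with smooth total space. If such a configuration is $\T$-equivariant and $\DF(\tX,\tA)=0$, then it is a Poisson product.
\end{iTheorem}

The central fibre may be singular. There is no assumption on $c_1(X)$, on $H^{2,0}(X)$, on the rationality of $\alpha$, or on the stability of $(X,\alpha)$. The existence statement in the conjecture includes $\lambda=0$, that is, a cscK metric, and with this we obtain more.

\begin{iTheorem}\label{t:GIT}
Suppose that $\Aut(X)$ is reductive and that the Futaki character of $\alpha$ vanishes, as happens when $\alpha$ contains a cscK metric. Then \eqref{hyp} implies that $\sigma$ is polystable under $\Aut(X)$. If moreover $(X,\alpha)$ is K-polystable, then $(X,\sigma,\alpha)$ is Poisson K-polystable with respect to all test configurations.
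\end{iTheorem}

Polarized cscK manifolds are K-polystable \cite{BDL}. Thus, for the classes $\cC_{\lambda\sigma,\alpha}$, existence implies stability in both conjectures on all polarized manifolds. In the example above, $\cC_{\lambda\sigma,\alpha}$ contains no cscGK structure for small $\lambda\neq0$, since the nodal cubic degenerates to a triangle. The main theorem of \cite{APS} also becomes an equivalence.

\begin{iCor}\label{c:Fano}
Let $X$ be a K-polystable Fano manifold and $\alpha=2\pi c_1(X)$. Then $(X,\sigma,\alpha)$ is Poisson K-polystable if and only if $\cC_{\lambda\sigma,\alpha}$ contains a cscGK structure for all small $\lambda$.
\end{iCor}

These results fall short of the full conjecture. We do not know whether $\GK_{\lambda\sigma,\alpha}$ can have other components, and we prove no new existence theorem. The next result, however, holds for every component and every $\sigma$. It concerns the closed Mabuchi one-form of \cite{ASU}.

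\begin{iTheorem}\label{t:min}
Let $\alpha$ be a K\"ahler class and let $F_*\in\GK_{\sigma,\alpha}$ be cscGK. Then the Mabuchi one-form is exact on the path component of $F_*$, and its primitive has a global minimum at $F_*$.
\end{iTheorem}

\subsection{Outline of the proof}
A loop of GK structures on $X$ defines a GK structure on the product of $X$ with an elliptic curve. We run pluriclosed flow there, twisted by a large function on the curve. This collapses the volume over an interval and produces an approximate geodesic. We then flow each point of it on $X$. The time average of the Mabuchi energy is almost convex, and a relative entropy estimate bounds its initial slope. This gives a slope inequality (Theorem~\ref{t:slope}), from which the other theorems follow.

Several ideas come from K\"ahler geometry. Berman \cite{Be} showed that the fibrewise K\"ahler--Ricci flow preserves positivity. Berman and Lu \cite{BL} obtained envelopes from strongly twisted flows. The K\"ahler slope inequality is due to Berman and Berndtsson \cite{BB}, who also perturb by the $J$-functional of \cite{Do}. Convexity along smooth GK geodesics is proved in \cite{ASU}, and the action of the untwisted flow on GK classes is studied in \cite{GS,AFSU}. Our flow estimates use the generalized metric and the one-form reduction of \cite{St1,AFSU}. Pluriclosed flow on K\"ahler manifolds is also the subject of the recent preprint \cite{St2}, and we claim no novelty for the untwisted case of Proposition~\ref{p:flow}.

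\section{Symplectic generalized K\"ahler structures and pluriclosed flow}

In this section we collect the identities used later. We put $d^c=\frac i2(\bp-\p)$, $F^{[k]}=F^k/k!$ and $(\tr_F\chi)F^{[n]}=\chi\wedge F^{[n-1]}$. The average against $F^{[n]}$ is denoted by $\Av_F$, or simply $\Av$.

\subsection{Taming forms}
A \emph{taming form} is a closed real two-form with positive $(1,1)$-part:
\[
F=ig_{j\bar k}dz^j\wedge d\bar z^k-\tfrac i2b_{jk}dz^j\wedge dz^k+\tfrac i2\bar b_{jk}d\bar z^j\wedge d\bar z^k .
\]
Closedness means $\p b=0$ and $\p_{\bar k}b_{pj}=T_{pj\bar k}:=\p_pg_{j\bar k}-\p_jg_{p\bar k}$. Set
\[
\tau_j=g^{p\bar q}T_{pj\bar q},\qquad \Delta=g^{p\bar q}\p_p\p_{\bar q},\qquad \dv\eta=g^{p\bar q}\p_{\bar q}\eta_p .
\]
Define $\{u,v\}=X_uv=\tr_F(du\wedge dv)$, so that $\iota_{X_u}F=-du$, and put
\[
\sigma^{jk}=\{z^j,z^k\},\qquad \pi^{j\bar k}=i\{z^j,\bar z^k\},\qquad Z^j=X_{z^j}=\sigma^{jk}\p_k-i\pi^{j\bar k}\p_{\bar k}.
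\]
The $Z^j$ span an eigenbundle of $I$, and $[Z^j,Z^k]=X_{\sigma^{jk}}$. Hence $F$ is GK exactly when the $\sigma^{jk}$ are holomorphic. They then give the Poisson tensor of \cite{APS} up to a universal constant, which we suppress. The equation $\iota_{Z^j}F=-dz^j$ reads
\begin{equation}\label{e:alg}
i\sigma^{jk}g_{k\bar l}+\pi^{j\bar k}\bar b_{kl}=0,\qquad i\sigma^{jk}b_{kl}+\pi^{j\bar k}g_{l\bar k}=\delta^j_l .
\end{equation}

The \emph{generalized metric} $\bG$ on $T^{1,0}\oplus (T^{1,0})^*$ is $|v+\xi|_{\bG}^2=|v|_g^2+|\xi+\iota_vb|_g^2$. It has determinant one. Let $G$ be its restriction to $T^{1,0}$. By \eqref{e:alg}, $\pi=G^{-1}$, the sections $dz^j-i\sigma^{jk}\p_k$ span the orthogonal complement of $T^{1,0}$, and
\begin{equation}\label{e:ginv}
g^{j\bar k}=\pi^{j\bar k}+G_{p\bar q}\sigma^{jp}\bar\sigma^{kq}.
\end{equation}
Let $\ell=\log\det G$ and let $\mu$ be the volume form of $G$. Then $F^{[n]}$ is the geometric mean of $\mu$ and $dV_g$, so $dV_g\le F^{[n]}\le\mu$.

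\subsection{Hamiltonian paths}
Let $F$ be GK and put $Y_h=-\frac12JX_h$. Then $\cL_{Y_h}F=dd^c_Ih$, and
\begin{equation}\label{e:Y}
Y_hz^j=\tfrac i2Z^jh,\qquad Y_hu=\tr_F(dh\wedge d^cu),\qquad Y_hu-Y_uh=2\re(i\sigma^{jk}u_jh_k).
\end{equation}
Every smooth path in $\GK_{\sigma,\alpha}$ satisfies $\p_sF=\cL_{Y_h}F$ for functions $h=h_s$, its \emph{Hamiltonians}, and every function is the initial Hamiltonian of some path \cite[Proposition 2.17 and Remark 2.18]{ASU}. We call $\int\sup|h_s|\,ds$ the \emph{length}, for the given choice of additive constants.

The operator $\nabla_s=\p_s-Y_h$ is a derivation of the bracket, and $\p_s\int uF^{[n]}=\int(\nabla_su)F^{[n]}$. The \emph{geodesic curvature} is $c=\nabla_sh$. Suppose that also $\p_tF=\cL_{Y_w+V}F$ locally, with $V$ a fixed real holomorphic vector field, and put $\nabla_t=\p_t-Y_w-V$. Evaluating on $z^j$ and using the Jacobi identity gives
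\begin{equation}\label{e:comm}
[\nabla_s,\nabla_t]=Y_{\nabla_th-\nabla_sw}+\tfrac14X_{\{h,w\}}.
\end{equation}
The left side preserves $F$. So $\nabla_th-\nabla_sw$ is $I$-pluriharmonic, and hence constant on $X$ when globally defined.

A path $(F_s,h_s)$ defines a closed form on the product of $X$ with a strip with complex coordinate $y=s+2i\theta$:
\[
\tilde F=F+ds\wedge\iota_{Y_h}F+dh\wedge d\theta .
\]
The $\tilde F$-orthogonal complement of the fibres is the complex line spanned by $\nabla_s$ and $\nabla_\theta=\p_\theta-X_h$, and $\tilde F(\nabla_s,\nabla_\theta)=c$. Thus $\tilde F$ is taming exactly when $c>0$. It is then GK with Poisson tensor $\sigma$, and, marking objects on the product with a tilde,
\begin{equation}\label{e:total}
\tilde F^{[n+1]}=cF^{[n]}\wedge ds\wedge d\theta,\quad \tilde\ell=\ell+\log\frac c4,\quad |dy|^2=\frac4c,\quad
\tilde Y_v=Y_v+\frac{\nabla_sv}{c}\nabla_s+\frac{\nabla_\theta v}{4c}\nabla_\theta .
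\end{equation}
In particular $\tilde\Delta k=k''/c$ for $k=k(s)$. Conversely, every GK form on the product with Poisson tensor $\sigma$ and $\iota_{\p_\theta}\tilde F=-dh$ arises in this way. Indeed $\tilde X_y$ has type $(0,1)$, so the orthogonal complement of the fibres is complex. By \eqref{e:total}, varying $\tilde F$ with a $\theta$-invariant Hamiltonian $v$ varies $(F,h)$ by $(\cL_{Y_v}F,\,Y_vh+\nabla_sv)$.

Finally, if $\tilde\chi$ is a closed two-form with $\iota_{\p_\theta}\tilde\chi=-dm$, then contracting $\tilde\chi\wedge\tilde F^{[n]}$ with $\p_\theta$ gives
\begin{equation}\label{e:stokes}
\Big(\p_s\int_X(h\tr_F\chi_s+m)F^{[n]}\Big)ds\wedge d\theta=\int_X\tilde\chi\wedge\tilde F^{[n]},
\end{equation}
where $\chi_s$ is the restriction of $\tilde\chi$ to the fibre.

\subsection{The flow}
We consider
\begin{equation}\label{e:flow}
\p_tF=dA+dd^c\psi,\qquad A=d^c\log\det g-i\tau+i\bar\tau ,
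\end{equation}
in two cases. In the \emph{untwisted case} $\psi=0$, and we write $\Phi_t$ for the flow. In the \emph{twisted case} the manifold is the product of $X$ with an elliptic curve $E$ with coordinate $y$, the function $\psi$ comes from $E$, and Poisson tensors come from $X$.

Equation \eqref{e:flow} is pluriclosed flow \cite{ST1} with a forcing term. It is strictly parabolic for $g$, which satisfies
\begin{equation}\label{e:gdot}
\p_tg_{j\bar k}=-g^{p\bar q}R_{p\bar qj\bar k}+g^{p\bar q}g^{r\bar l}T_{jp\bar l}\overline{T_{kq\bar r}}+\psi_{j\bar k},
\end{equation}
where $R$ is the Chern curvature. Comparing the traces of \eqref{e:flow} and \eqref{e:gdot} gives $2\re\dv\tau=|T|^2$. In any holomorphic frame the generalized metric satisfies (see \cite[\S5]{St1} and \cite{GJS})
\begin{equation}\label{e:G}
(\p_t-\Delta)\bG=-g^{p\bar q}\,\p_p\bG\,\bG^{-1}\p_{\bar q}\bG+\Theta .
\end{equation}
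Here $\Theta$ is the effect of adding $\psi_{j\bar k}$ to $\p_tg$. For sections $q,q'$ with vector parts $v,v'$ it is
\[
\Theta(q,q')=\psi_{y\bar y}\big(dy(v)\overline{dy(v')}-\bG(q,dy)\bG(dy,q')\big).
\]

\begin{lemma}\label{l:id}
Let $F$ be GK. In a chart put $V=2\re(i\,\p_k\sigma^{jk}\,\p_j)$ and $\cD=\frac12G_{j\bar k}(Z^j\bar Z^k+\bar Z^kZ^j)$. Then $A=\iota_{Y_\ell+V}F$ and $\Delta=\cD+Y_\ell+V$. Along a path, $\nabla_s\ell=\cD h$.
\end{lemma}

\begin{proof}
Write $W=\log\det g$ and $d^j=\p_k\sigma^{jk}$. Since $Z^j$ preserves $F^{[n]}$, we have $i\p_{\bar k}\pi^{j\bar k}=d^j+\frac12Z^j(\ell+W)$. Contracting the Jacobi identity $Z^j\pi^{k\bar l}-Z^k\pi^{j\bar l}=\pi^{m\bar l}\p_m\sigma^{jk}$ gives $G_{k\bar l}Z^k\pi^{j\bar l}=-Z^j\ell-d^j$. By \eqref{e:alg}, $G_{k\bar l}Z^k=-i\p_{\bar l}+i\bar b_{lm}g^{p\bar m}\p_p$. Together these yield
\[
\bar b_{lm}g^{p\bar m}\p_p\pi^{j\bar l}=\tfrac i2Z^j(\ell-W).
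\]
Applying $g^{p\bar l}\p_p$ to the first equation of \eqref{e:alg}, we now get
\[
(-i\tau+i\bar\tau)(Z^j)=id^j+i\sigma^{jk}W_k+\tfrac i2Z^j(\ell-W).
\]
Since $d^cW(Z^j)=\frac i2Z^jW-i\sigma^{jk}W_k$, we find $A(Z^j)=(Y_\ell+V)z^j$. This is the first claim.

For holomorphic $u$ we have $\cD u=G_{j\bar k}(\bar Z^kZ^ju-\frac i2\{\pi^{j\bar k},u\})=-Vu-Y_\ell u$. So the real operator $\cD+Y_\ell+V$ has the form $a^{j\bar k}\p_j\p_{\bar k}$, and \eqref{e:ginv} identifies its symbol. The last claim follows from $\nabla_s\pi^{j\bar k}=-\frac12(Z^j\bar Z^k+\bar Z^kZ^j)h$.
\end{proof}

\begin{lemma}\label{l:heat}
The flow \eqref{e:flow} preserves $\GK_\sigma$. When a path is flowed, its Hamiltonians may be taken to satisfy $\p_th=\Delta h$. In the untwisted case one then has $(\p_t-\Delta)c=\mathcal P(h)$, where $\mathcal P(h)$ is a positive definite quadratic form in $\bp X_h^{1,0}$.
\end{lemma}

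\begin{proof}
Write \eqref{e:G} in the holomorphic frame $\p_k$, $dz^j-i\sigma^{jk}\p_k$, with $\sigma$ the initial Poisson tensor. In the twisted case $dy$ belongs to the second group of sections, whose vector parts it annihilates. Hence the off-diagonal block of $\bG$ solves a homogeneous linear parabolic system, and stays zero. This proves the first claim.

By \eqref{e:Y}, $Y_\psi u=Y_u\psi$ and $\iota_{Y_\psi}F=d^c\psi$. So \eqref{e:comm} applies with $w=\ell+\psi$, and Lemma~\ref{l:id} gives $\nabla_th-\nabla_sw=(\p_t-\Delta)h$. This function is therefore constant in space, and we absorb the constant into $h$.

For the last claim, \eqref{e:comm} gives $\nabla_tc=(\nabla_s^2+\frac14X_h^2)\ell=\re\,\bar{\mathfrak d}\mathfrak d\ell$, where $\mathfrak d=\nabla_s+\frac i2X_h$. This is a derivation of the bracket with $\mathfrak d\bar z^j=0$. The functions $\zeta^j=\mathfrak dz^j=iX_hz^j$ satisfy $\bar{\mathfrak d}\zeta^j=-iZ^jc$. The Hermitian form $(du,dv)=i\{u,\bar v\}$ on $T^*M\otimes\C$ has signature $(n,n)$ and is positive on $(1,0)$-forms. Let $\perp$ denote projection to their orthogonal complement, where it is negative. Differentiating $\ell=-\log\det(dz^j,dz^k)$ twice gives
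\[
\bar{\mathfrak d}\mathfrak d\ell=G_{j\bar k}\bar Z^kZ^jc-G_{j\bar k}\big((d\zeta^j)^\perp,(d\zeta^k)^\perp\big).
\]
The last term, with its sign, is $\mathcal P(h)$, because $\nabla_t-\cD=\p_t-\Delta$.
\end{proof}

Fix a volume form $\mu_0$ with local density $e^{\ell_0}$ and Ricci form $\rho_0=-dd^c\ell_0$. Put $w=\log(\mu/\mu_0)+\psi$ and $V_0u=Vu+Y_{\ell_0}u-Y_u\ell_0$. Then $V_0$ is a global vector field depending only on $\sigma$ and $\mu_0$, and $A+d^c\psi=\iota_{Y_w+V_0}F+d^c\ell_0$. The flow and the heat equation become
\begin{equation}\label{e:global}
\p_tF=\cL_{Y_w+V_0}F-\rho_0,\qquad (\p_t-Y_w-V_0)h=\nabla_sw .
\end{equation}
Consequently
\begin{equation}\label{e:int}
\p_t\int hF^{[n]}=\p_s\int wF^{[n]}-\int h\rho_0\wedge F^{[n-1]}.
\end{equation}

\subsection{Generalized scalar curvature}
Put $S=\frac12\mathrm{Gscal}$ and $\bar S=\Av S$. Up to a positive factor, the Mabuchi one-form is $\dM(h)=-\Av(h(S-\bar S))$. It is closed \cite[Proposition 4.5]{ASU}; the notation does not presume that it is exact.

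\begin{lemma}\label{l:S}
Along the untwisted flow of a GK structure, every function $u$ satisfies
\[
\p_t\int uF^{[n]}=\int\big((\p_t-\Delta)u-Su\big)F^{[n]} .
\]
In particular $\p_t\Av h=\dM(h)$ if $\p_th=\Delta h$. At a cscGK structure, the image of the linearization of $S$ is the orthogonal complement of the Killing potentials $\{h:\cL_{X_h}J=0\}$.
\end{lemma}

\begin{proof}
The $T^{1,0}$-block of \eqref{e:G} gives $(\p_t-\Delta)\ell=0$. With \eqref{e:gdot} we get $(\p_t-\Delta)f=-\frac12|T|^2=-\frac1{12}|H|^2$. By \cite[Theorem 6.5]{ST2}, pulling back by the flow of half the Lee vector field gives the generalized Ricci flow $\p_tg=-\mathrm{Ric}+\frac14H^2$. In this gauge $\p_t-\Delta$ becomes $\p_t+\frac12d^*d$, and $\p_tdV_g=(-\frac12\mathrm{Scal}_g+\frac18|H|^2)dV_g$. Differentiating $\int ue^fdV_g$ gives the formula.

Apply it to $u=c$ and use $\int cF^{[n]}=\p_s\int hF^{[n]}$. The result is $-\int h\,\nabla_sS\,F^{[n]}=\int\mathcal P(h)F^{[n]}$. At a cscGK structure the linearization of $S$ is symmetric, since $\dM$ is closed. It therefore equals $-P^*P$, where $Ph=\bp X_h^{1,0}$ has injective symbol.
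\end{proof}

\section{Existence of the twisted flow}

We need an existence time which does not depend on the initial form or on $\psi$. In this section $n$ is the dimension of the manifold carrying the flow.

\begin{prop}\label{p:flow}
Let $F_0$ be a taming form such that $[F_0]-2\pi tc_1$ is a K\"ahler class for $0\le t\le t_*$. In both cases, the solution of \eqref{e:flow} exists on $[0,t_*]$. In the twisted case $\sup(e^{-\psi}|dy|^2)$ is nonincreasing.
\end{prop}

\begin{proof}
Equation \eqref{e:G} gives $(\p_t-\Delta)\log|dy|^2\le-\Delta\psi$, which proves the last claim. So $|dd^c\psi|_g\le C$ and $|\Theta|_{\bG}\le C$ in both cases. Here and below, $C$ is uniform on the existence interval inside $[0,t_*]$.

Choose K\"ahler forms $\omega_t=\omega_0-t\rho_0$ in $[F_t]$, where $\rho_0$ is the Ricci form of a volume form $\mu_0$. Put $e=\tr_g\omega_t$ and $W=\log(dV_g/\mu_0)\ge-n\log e-C$.

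\emph{Step 1: potentials.} Write $F_0=\omega_0+d(-i\eta_0+i\bar\eta_0)$ with $\eta_0$ of type $(1,0)$. Starting from $\eta_0$, solve the linear parabolic equation
\[
\p_t\eta_j=g^{p\bar q}\p_{\bar q}(\p\eta)_{pj}+\p_j\dv\eta
=g^{p\bar q}\big(\nabla_p\nabla_{\bar q}\eta_j+T_{pj}^k\nabla_{\bar q}\eta_k\big),
\]
where $\nabla$ is the Chern connection. The $\p$-closed form $\p\eta-b$ solves a homogeneous parabolic system, so it vanishes. Define $u$ by $u(0)=0$ and $\p_tu=W+\psi-2\re\dv\eta$. Then
\begin{equation}\label{e:pot}
F=\omega_t+dd^cu+d(-i\eta+i\bar\eta),\qquad n=e+\Delta u+2\re\dv\eta .
\end{equation}
Thus $(\p_t-\Delta)u\ge e/2-C$. By \eqref{e:gdot}, in a unitary frame,
\[
(\p_t-\Delta)|\eta|^2\le-|\nabla\eta|^2-\sum_{p,k}\big|\nabla_{\bar p}\eta_k-\overline{T_{pj\bar k}}\,\eta_j\big|^2+C|\eta|^2 .
\]
Also $(\p_t-\Delta)W\ge-Ce-C$. Taking traces against a fixed Hermitian metric, \eqref{e:G} gives $(\p_t-\Delta)\log\tr\bG\le Ce+C$. For a large constant $\kappa$, the maximum principle yields
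\begin{equation}\label{e:max}
|\eta|_g\le C,\qquad u\ge-C,\qquad W+\kappa u\ge-C,\qquad \log\tr\bG\le C+\kappa u .
\end{equation}

\emph{Step 2: $u$ is bounded on a set of definite measure.} Define $m(t)$ so that $\nu=\exp(-\kappa(u-m))\mu_0$ is a probability measure. Put $\phi=W+\kappa(u-m)$, so that $dV_g=\exp(\phi)\nu$. Put also $\zeta=\p\phi+\tau$ and $\mathcal I=\int(|\zeta|^2+\frac12|T|^2)\nu$. Integration by parts gives $\int(\dv a)\nu=\int\langle a,\zeta\rangle\nu$ for every $(1,0)$-form $a$.

Both $\phi$ and $\kappa(u-m)$ are at least $-C-\kappa m$, and their exponentials have bounded $\nu$-integral. Hence $\int(\phi^2+W^2)\nu\le C(1+m^2)$ and $\bar\phi:=\int\phi\,\nu\le C$. It follows that
\begin{equation}\label{e:m}
|m'|=\Big|\int\p_tu\,\nu\Big|\le C\big(1+|m|+\sqrt{\mathcal I}\big).
\end{equation}
From \eqref{e:gdot}, \eqref{e:pot} and $2\re\dv\tau=|T|^2$ we get
\[
\p_tW\ge\re\dv\zeta+\tfrac12|T|^2+2\kappa\re\dv\eta-C,
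\]
so $\int\p_tW\,\nu\ge\mathcal I-C\sqrt{\mathcal I}-C$. Integrating by parts and using $|\p\phi|\le|\zeta|+C|T|$, we also have
\[
\Big|\int(\phi-\bar\phi)\p_tu\,\nu\Big|\le C(1+m^2)+C(1+|m|)\sqrt{\mathcal I}.
\]
Therefore
\[
\bar\phi'=\int\p_tW\,\nu-\kappa\int(\phi-\bar\phi)\p_tu\,\nu\ge\tfrac12\mathcal I-C(1+m^2).
\]
Since $\bar\phi\le C$, this gives $\int_0^t\mathcal I\le C+C\int_0^tm^2$. By \eqref{e:m} and Gronwall's lemma, $m$ is bounded. As $u\ge-C$, the set $\{u\le C\}$ has $\mu_0$-measure at least $1/C$, for large $C$.

\emph{Step 3: $u$ is bounded.} In this step norms and integrals refer to $\omega_0$. We have $|\eta|^2\le C\tr_{\omega_0}g$. Take the $\omega_0$-trace of \eqref{e:pot} and integrate against $\exp(\epsilon u)$:
\[
\int\big(\epsilon|\p u|^2+\tr_{\omega_0}g\big)\exp(\epsilon u)\le\int\big(C+2\epsilon|\p u||\eta|\big)\exp(\epsilon u).
\]
For small $\epsilon$ this gives $\int|\p\exp(\epsilon u/2)|^2\le C\epsilon\int\exp(\epsilon u)$. The Poincar\'e inequality and Step 2 then bound $\int\exp(\epsilon u)$ for some fixed $\epsilon>0$.

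Take a unit coordinate ball centred at a maximum point of $u$, and a linear disc through its centre, with coordinate $z$. On the disc put $\lambda=g_{z\bar z}$. Then
\[
u_{z\bar z}\ge\lambda-C-2\re\p_{\bar z}\eta_z,\qquad |\eta_z|^2\le C\lambda .
\]
Integrate against $\varphi=|z|^2-1-\log|z|^2\ge0$, which vanishes to second order on the boundary:
\[
\pi u(0)\le C+\int u+\int\big(C|d\varphi|\sqrt\lambda-\varphi\lambda\big).
\]
Let $U=3+\sup\tr\bG$. On $|z|\le U^{-1/2}$ the last integral is bounded above, since $\lambda\le CU$. Elsewhere its integrand is at most $C|d\varphi|^2/\varphi$, whose integral is at most $C+C\log\log U$. The average of $\int u$ over all discs is bounded, because $u$ is bounded in every $L^p$. So $\sup u\le C+C\log\log U$. Together with \eqref{e:max}, this bounds $u$ and $\bG$.

\emph{Step 4: regularity.} Now $\Delta$ is uniformly elliptic, $\det\bG=1$, and $(\p_t-\Delta)\bG(q,q)\le C$ for constant sections $q$ in a chart. The Evans--Krylov argument, as in \cite[\S5]{St1}, gives a H\"older bound on $\bG$. Suppose the spatial gradient of $\bG$ were unbounded, and rescale parabolically at its running maxima. Linear estimates for \eqref{e:G} would give a limit with nonzero gradient, whereas the H\"older bound makes every limit constant. So the gradient is bounded. Linear theory then bounds all derivatives, and the flow extends.
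\end{proof}

\section{Approximate geodesics and the slope inequality}

Fix $t_*>0$ such that $\alpha_t=\alpha-2\pi tc_1(X)$ is K\"ahler for $t\le t_*$. Throughout this section $\gamma:[0,L]\to\GK_{\sigma,\alpha}$ is a smooth path with Hamiltonians $|\dot\gamma|\le N$, where $N>0$.

\subsection{Collapsing the volume}

\begin{prop}\label{p:geod}
For every small $\epsilon>0$ there are $t_\epsilon\in[0,\epsilon]$ and a path $(F_s,h_s)_{0\le s\le L}$ in $\GK_{\sigma,\alpha_{t_\epsilon}}$ such that:
\begin{enumerate}
\item $c>0$, $|h_s|\le5N$ and $|\Av h_s|\le\epsilon$;
\item its endpoints are joined to those of $\Phi_{t_\epsilon}\gamma$ by paths of length at most $\epsilon$, and the resulting loop is contractible.
\end{enumerate}
\end{prop}

\begin{proof}
We choose a small $\beta>0$, then a large $K$, then a large $\Lambda$. Let $a:\R/2L\mathbb Z\to[0,L]$ be smooth, with $|a'|\le2$, $a=0$ on $[-\beta,\beta]$ and $a=L$ on $[L-\beta,L+\beta]$. Let $\psi(s)\ge0$ be periodic, zero on these two intervals, and equal to $\Lambda$ on $[2\beta,L-2\beta]$.

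The loop $\gamma(a(s))$, with Hamiltonians $h=a'\dot\gamma(a)+Ks$, defines a form $\tilde F$ on $X\times E$, where $E=\C/(2L\mathbb Z+2i\mathbb Z)$. We do the same for every convex combination of the functions $0$, $a$ and $L$. For large $K$ all these forms have $c\ge K/2$, and they lie in one K\"ahler class. By Proposition~\ref{p:flow} their twisted flows exist on $[0,\epsilon]$, with
\begin{equation}\label{e:c}
c\ge\tfrac12K\exp(-\psi).
\end{equation}
They remain $\theta$-invariant and GK, so they correspond to loops $(F,h)$ with $\p_th=(A+d^c\psi)(\p_\theta)$. Since $\tilde X_h=\p_\theta$ has constant coefficients, $\tilde\cD h=0$, and Lemma~\ref{l:id} gives
\[
(\p_t-\tilde\Delta)h=\psi' .
\]
For a constant function $a_0$ the solution is the product $\Phi_t\gamma(a_0)+dk\wedge d\theta$. Here $k(s,0)=Ks$, $k'>0$ and $\p_tk=(\log k'+\psi)'$. The function $k-Ks$ is periodic with mean zero, so $|k-Ks|\le2KL$.

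\emph{The Hamiltonians.} At a spatial extremum of $h-k$ we have $c=k'$, hence $(\p_t-\tilde\Delta)(h-k)=0$. So $|h-k|\le2N$ for all $t$.

\emph{The endpoints.} Consider the family given by $ra$, $r\in[0,1]$. Its Hamiltonian $v$ in the direction $r$ is initially $a\dot\gamma(ra)$ and solves the heat equation. Thus $|v|\le LN$. By \eqref{e:c}, $LN(s^2+4t/K)/\beta^2$ is a supersolution on $|s|\le\beta$. It dominates $|v|$ on the parabolic boundary, so $|v|\le4LN\epsilon/(K\beta^2)$ at $s=0$.

Hence the fibre over $s=2\beta$ is joined to $\Phi_t\gamma(0)$ by a path of length at most $4N\beta+4LN\epsilon/(K\beta^2)$. We choose $\beta$ and $K$ so that this is at most $\epsilon$. The other end is treated with the family $L+r(a-L)$. The triangle spanned by $0,a,L$ contracts the loop in (2).

\emph{The volume.} From now on, constants are independent of $\Lambda$. Take $\mu_0$ on $X$ and use \eqref{e:global} on $X\times E$, with $w=\log(c\mu/\mu_0)+\psi$. We claim that
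\begin{equation}\label{e:w}
\int_0^\epsilon\!\int_XwF^{[n]}\,dt\le C\quad\text{for every }s.
\end{equation}
For the variation in $r$, equations \eqref{e:global} restrict to each fibre, by \eqref{e:Y} and \eqref{e:total}. So \eqref{e:int} holds on each fibre with $(r,v)$ in place of $(s,h)$. Now $v$ is bounded, and $\rho_0$ is a difference of K\"ahler forms. Hence the integral in \eqref{e:w} differs by a bounded amount from its value at $r=0$. That value is $j(s)+O(1)$, where
\[
j(s)=\int_0^\epsilon\alpha_t^{[n]}\,(\log k'+\psi)\,dt .
\]
The derivative $j'=\int_0^\epsilon\alpha_t^{[n]}\p_tk\,dt$ is bounded, by integration by parts. The average of $j$ on $[-\beta,\beta]$ is bounded above, because $\psi=0$ there and $\int k'ds\le2KL$. This proves \eqref{e:w}.

The function $p=h-Ks$ is bounded, and $(\p_t-\tilde Y_w-V_0)p=K\nabla_sw/c$. Integrating by parts in $s$ gives
\[
\p_t\int\tfrac12p^2\tilde F^{[n+1]}=-K\iint(c-K)wF^{[n]}ds-\int\tfrac12p^2\rho_0\wedge\tilde F^{[n]}.
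\]
The last term is bounded by a cohomological constant. So \eqref{e:w} gives $\iiint cwF^{[n]}ds\,dt\le C$. On the other hand, $\mu\ge F^{[n]}$ and $x\log x\ge-1$ give $cwF^{[n]}\ge\psi cF^{[n]}-\mu_0$. Thus
\[
\int_0^\epsilon\!\int_{2\beta}^{L-2\beta}\Av(c)\,ds\,dt\le C/\Lambda .
\]
For large $\Lambda$ the inner integral is at most $\epsilon$ at some time $t_\epsilon$. Recall that $\p_s\Av h=\Av c$. Restrict to $[2\beta,L-2\beta]$, subtract a constant from $h$, and reparametrize linearly by $[0,L]$.
\end{proof}

\subsection{A relative entropy estimate}
For $F,F_*\in\GK_{\sigma,\alpha}$, let $\Omega_*$ be the Hermitian form of $G(F_*)$, let $\mu_*=\mu(F_*)$, and put
\[
D(F|F_*)=\Av_F\big(\tr_F\Omega_*-n+\log(\mu/\mu_*)\big)\ge0 .
\]
The integrand is $\sum(x_i-1-\log x_i)$, where the $x_i$ are the eigenvalues of $\pi$ relative to $\pi_*$.

\begin{lemma}\label{l:D}
Fix $F_*$ and a $(1,1)$-form $\chi$. There are functions $Q_F$, with $Q_{F_*}=\bar S-S(F_*)$, such that $\dM(h)=\p_sD+\Av_F(hQ_F)$ along every path. Each of the measures
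\[
F^{[n]},\qquad\chi\wedge F^{[n-1]},\qquad Q_FF^{[n]}
\]
differs from its value at $F_*$ by at most $C\min(1,D^{1/3})$ in total variation. The constant is uniform for $F_*,\chi$ in smooth compact families.
\end{lemma}

\begin{proof}
Use \eqref{e:int} with $\mu_0=\mu_*$, and Lemma~\ref{l:S}. We obtain
\[
\dM(h)=\p_sD+\Av\big(h(\bar S-\tr_F\rho_0)\big)+\Av\big(\tr_F\iota_{Y_h}d\Omega_*\big).
\]
Write $\p\Omega_*=\frac i2t_{pj\bar k}dz^p\wedge dz^j\wedge d\bar z^k$, with $t$ skew in $p,j$. Then
\[
\tr_F\iota_{Y_h}\p\Omega_*=t_{pj\bar k}\big(\tfrac i2\pi^{j\bar k}Z^ph+\tfrac14\sigma^{pj}\bar Z^kh\big).
\]
Integration by parts defines $Q_F$. Its value at $F_*$ is as stated, because $D$ is minimal there.

Derivatives of $\pi$ enter $Q_F$ only through $t_{pj\bar k}Z^p\pi^{j\bar k}$, which equals $\frac12t_{pj\bar k}\pi^{m\bar k}\p_m\sigma^{pj}$ by the Jacobi identity. Quadratic terms enter only through $(\p_{\bar m}t_{pj\bar k})\pi^{p\bar m}\pi^{j\bar k}$, a combination of $2\times2$ minors. So $Q_F$ is a polynomial in $\pi$ with fixed smooth coefficients, and $|Q_F|\le C(1+e_1+e_2)$. Here $e_i$ is the $i$th elementary symmetric function of $\pi$ relative to a K\"ahler form $\omega$. All three measures are therefore dominated by a multiple of
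\[
\mathfrak m_F=F^{[n]}+\omega\wedge F^{[n-1]}+\omega^{[2]}\wedge F^{[n-2]}=(1+e_1+e_2+|\sigma|_\omega^2)F^{[n]},
\]
whose total mass is cohomological.

For small $r$, let $U=\{|\pi-\pi_*|\le r\}$. Since $\pi$ and $\sigma$ determine $F$, on $U$ all these measures differ from their values at $F_*$ by $O(r)$. Also $F^{[n]}(U^c)\le CD/r^2$. Equality of total masses bounds first $F_*^{[n]}(U^c)$, and then $\mathfrak m_F(U^c)$, by $C(r+D/r^2)$. Take $r=D^{1/3}$ when $D$ is small, and use the total mass otherwise.
\end{proof}

\subsection{The slope inequality}
Let $(\chi_s,m_s)_{0\le s\le L}$ be a path of K\"ahler forms in $\alpha$, with $\p_s\chi_s=dd^cm_s$ and nonnegative geodesic curvature. On pairs $(F,s)$ with $F\in\GK_{\sigma,\alpha_t}$, define the one-form
\[
\dJ=\Av_F\big(h(\tr_F\chi_s-n_t)\big)+\Av_F(m_s)\,ds,\qquad n_t=\Av_F\tr_F\chi_s .
\]
It is closed. Indeed, it differs from $\Av(h(\tr_F\chi_0-n_t))$ by the differential of $\Av_F(\int_0^sm)$. Moreover, in a family with Hamiltonians $h$ and $v$ in the directions $s$ and $r$,
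\[
\p_r\Av\big(h(\tr_F\chi_0-n_t)\big)=\Av\big(\nabla_rh\,(\tr_F\chi_0-n_t)+\tfrac12\chi_0(X_h,JX_v)\big).
\]
This is symmetric in the two directions, since $\nabla_rh-\nabla_sv$ is constant on $X$.

\begin{Theorem}\label{t:slope}
For every $\delta\ge0$,
\[
\frac1L\int_\gamma(\dM+\delta\,\dJ)\ \ge\ \delta\Av_{\gamma(0)}(m_0)-5N\Av_{\gamma(0)}\big|S-\bar S-\delta(\tr_{\gamma(0)}\chi_0-n)\big| .
\]
\end{Theorem}

\begin{proof}
Call the right side $\mathcal R$. Fix a small $t_0>0$, put $\kappa(t)=1+\delta\int_t^{t_0}n_{t'}dt'$, and consider the closed one-form
\[
\Gamma=\frac1{t_0}\int_0^{t_0}\Phi_t^*\big(\kappa(t)\,\dM+\delta\,\dJ\big)\,dt .
\]
Let $h(t)$ be the heat flow of $h$. Lemma~\ref{l:S} and integration by parts in $t$ give
\begin{equation}\label{e:Gamma}
t_0\Gamma=\Av h(t_0)-\kappa(0)\Av h(0)+\delta\int_0^{t_0}\Big(\Av\big(h(t)\tr\chi_s\big)+\Av(m_s)\,ds\Big)dt ,
\end{equation}
with averages and traces taken along the flow.

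Take the path $F_s$ of Proposition~\ref{p:geod}. Below, $o(1)$ refers to $\epsilon\to0$ with $t_0$ fixed, uniformly in $s$, and $C$ is independent of $\epsilon$ and $t_0$. On the two connecting paths we freeze $s$ at $0$ or $L$. By \eqref{e:Gamma}, the integrals of $\Gamma$ over them are $o(1)$.

By Lemma~\ref{l:heat}, each path $\Phi_tF_s$ has $c>0$ and $|h|\le5N$. So along $F_s$ the first term of \eqref{e:Gamma} is nondecreasing in $s$. The third is nondecreasing by \eqref{e:stokes}, and the second is $O(\epsilon)$. Since $\Gamma$ is closed,
\begin{equation}\label{e:chord}
\int_0^s\Gamma\le\frac sL\int_0^L\Gamma+o(1)=\frac sL\int_\gamma\Gamma+o(1).
\end{equation}

Now apply Lemma~\ref{l:D} at each time $t$, with $F_*=\Phi_{t_\epsilon+t}\gamma(0)$. Put
\[
\bar D(s)=\frac1{t_0}\int_0^{t_0}\kappa(t)D(\Phi_tF_s|F_*)\,dt .
\]
Integrating $\Gamma$ over the first connecting path and then over $[0,s]$ gives
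\begin{equation}\label{e:split}
\int_0^s\Gamma=\bar D(s)+\frac1{t_0}\int_0^{t_0}\!\!\int_0^s\Av\Big(h\big(\kappa Q+\delta(\tr\chi_{s'}-n_t)\big)+\delta m_{s'}\Big)ds'dt+o(1).
\end{equation}
The averages here are bounded, so \eqref{e:chord} implies $\bar D(s)\le Cs+o(1)$. By Lemma~\ref{l:D} and concavity of the cube root, evaluating these averages at $F_*$ changes \eqref{e:split} by at most $Cs^{4/3}+o(1)$. As $\bar D\ge0$, we get
\[
\int_0^s\Gamma\ge s\big(\mathcal R-Ct_0-Cs^{1/3}\big)-o(1)
\]
for small $s$. Combine this with \eqref{e:chord}. Let $\epsilon\to0$, then $s\to0$, and finally $t_0\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:min}]
Taking $\delta=0$ shows that $\int_\gamma\dM\ge0$ for every path starting at $F_*$. Applied to a loop and to its reverse, this also shows that the periods vanish.
\end{proof}

\section{Poisson K-polystability from cscGK structures}

\subsection{The deformation class}
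The next lemma is a version of the constructions of Goto \cite{Go1} and Gualtieri \cite{Gu}; see also \cite[\S6.1]{APS}. We give a proof because we allow $H^{2,0}(X)\neq0$.

\begin{lemma}\label{l:def}
Let $\omega\in\alpha$ be a K\"ahler form.
\begin{enumerate}
\item On a ball about $0$ in $H^0(X,\wedge^2T^{1,0})$ there is a smooth map $\sigma\mapsto F_\sigma$, equivariant under holomorphic isometries, with $F_0=\omega$. If $\sigma$ is Poisson, then $F_\sigma\in\GK_\sigma$ and $[F_\sigma]^{1,1}=\alpha$.
\item Suppose $F_j\in\GK_{\sigma_j}$ satisfy $[F_j]^{1,1}=\alpha$ and converge in $C^{2,1/2}$ to a K\"ahler form. For large $j$, there is a smooth path in $\GK_{\sigma_j}$ from $F_j$ to $F_{\sigma_j}$ with constant de Rham class.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a $(0,2)$-form $B$ put $R(B)=2\re(B+\p\bp^*\mathbb GB)$, where $\mathbb G$ is the Green operator of the $\bp$-Laplacian of $\omega$. We ask that the bracket of $F=\omega+R(B)$ have $(2,0)$-part $\sigma$. The linearization at $B=0$ is an algebraic isomorphism, so there is a unique small solution in $C^{2,1/2}$. The equation is elliptic of second order in $\mathbb GB$. Hence the solution and its derivatives in $\sigma$ are smooth.

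We have $dF=2\re(\bp B+\p\bp^*\mathbb G\bp B)$, so $\|dF\|_{L^2}\le C\|(dF)^{0,3}\|_{L^2}$. If $\sigma$ is Poisson, its Jacobi identity says that $dF(Z^j,Z^k,Z^l)=0$. The $Z^j$ span a bundle close to $T^{0,1}$, so $|(dF)^{0,3}|\le C\|\sigma\|\,|dF|$. Thus $dF=0$ for small $\sigma$. The class of $R(B)$ lies in $H^{2,0}\oplus H^{0,2}$.

(2) For large $j$, the forms $\omega_j=F_j-R(F_j^{0,2})$ are K\"ahler forms in $\alpha$, and they converge. Repeat (1), keeping $R$, with $\omega$ replaced by the points of the segment $[\omega,\omega_j]$. By compactness and uniqueness, this gives a path from $F_{\sigma_j}$ to $F_j$.

Its derivative $a$ is closed, has $I$-type $(1,1)$, and satisfies $[a]^{1,1}=0$. Subtracting a form $dd^c_Ih$, we arrange that $\tr_\omega a$ is constant, hence zero. Then $a=dd^c\varphi+R(a^{0,2})$ for some $\varphi$, and elliptic estimates give
\[
\|a\|_{L^2}\le C\|a^{0,2}\|_{L^2}\le C\sup|I-J|\,\|a\|_{L^2}.
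\]
So $a=0$ for large $j$, and the class is constant.
\end{proof}

\begin{defn}\label{d:class}
For a small Poisson tensor $\sigma$, the \emph{deformation class} $\cC_{\sigma,\alpha}$ is the smooth path component of $F_\sigma$ in $\GK_{\sigma,\alpha}$. It is declared empty if $[F_\sigma]\ne\alpha$, which can only happen when $H^{2,0}(X)\neq0$.
\end{defn}

By (2), any family in $\GK_{\lambda\sigma,\alpha}$ converging to a K\"ahler form as $\lambda\to0$ eventually lies in $\cC_{\lambda\sigma,\alpha}$. In particular \eqref{hyp} does not depend on $\omega$.

\subsection{Proof of Theorem~\ref{t:main}}
Let $(\tX,\Sigma,\tA)$ have smooth total space, with fibres $X_z$, $z\in\PP^1$. Identify $\tX\setminus X_0$ equivariantly with $X\times(\PP^1\setminus\{0\})$. Write $z=\exp(-\pi y)$, so that $\xi=\p_\theta$ generates the circle action and $s\to+\infty$ at $X_0$. Choose an invariant K\"ahler form $\Omega\in\tA$.

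\emph{Step 1: a ray.} Lemma~\ref{l:def}(1) gives invariant GK forms $\tilde F$ on $\tX$ with Poisson tensor $\lambda\Sigma$. Take a sufficiently small $\lambda$ in the sequence \eqref{hyp}. By Lemma~\ref{l:def}(2), the restriction of $\tilde F$ to $X_1$ lies in $\cC_{\lambda\sigma,\alpha}$. A holomorphic two-form on $\tX$ is invariant, so off $X_0$ it is pulled back from $X$. Hence $[\tilde F]^{2,0}=0$ and $[\tilde F]=\tA$.

Let $h$ be the moment map of $\xi$ for $\tilde F$ which vanishes on $X_\infty$. We obtain a path $(F_s,h_s)$ in $\cC_{\lambda\sigma,\alpha}$ with bounded Hamiltonians. Let $F_*$ be a cscGK structure in this class.

\emph{Step 2: semistability.} An invariant Hermitian metric on $K_{\tX/\PP^1}^{-1}$ gives volume forms $\mu_s$ on $X$, with Ricci forms $\rho_s$. Its curvature $\tilde\rho$ has moment map $-\p_s\log\mu_s$, which vanishes on $X_\infty$. By \eqref{e:int} and Lemma~\ref{l:S},
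\[
\dM(h_s)=\p_s\Av\log\frac{\mu}{\mu_s}-\Av\big(h\tr_F\rho_s-\p_s\log\mu_s\big)+\bar S\Av h .
\]
By \eqref{e:stokes} and \eqref{e:total}, as $s\to\infty$ the last two terms tend to
\[
\frac1{\alpha^{[n]}}\int_{\tX}\big(-\tilde\rho\wedge\tilde F^{[n]}+\bar S\tilde F^{[n+1]}\big)=\frac{2\pi\,\DF(\tX,\tA)}{\alpha^{[n]}} .
\]
This equality is the intersection formula defining $\DF$ in \cite{APS}. By \eqref{e:total}, near $X_0$ the ratio $\mu/\mu_s$ is a smooth positive multiple of $|dz|^2$, so it is bounded above. Therefore
\begin{equation}\label{e:DF}
\limsup_{L\to\infty}\frac1L\int_0^L\dM\le\frac{2\pi\,\DF(\tX,\tA)}{\alpha^{[n]}} .
\end{equation}
Theorem~\ref{t:min} now gives $\DF(\tX,\tA)\ge0$.

\emph{Step 3: recognizing products.} Assume from now on that the action of $\T$ extends to $\tX$, and take $\Omega$ invariant under $\T\times S^1$. This torus has fixed points, so it has a moment map, with components $m_\zeta$. Normalize them to have mean zero on the cycle $X_0$ with respect to $\Omega^n$. For $\zeta\in\mathfrak t=\mathrm{Lie}(\T)$, the mean of $m_\zeta$ is then zero on every fibre. On $X_\infty$ we have $m_\xi=-\tA^{[n+1]}/\alpha^{[n]}$.

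Suppose that $m_\zeta\le0$ for some $\zeta\ne0$. Then $\zeta\notin\mathfrak t$, and $m_\zeta=0$ on $X_0$. So the support of $X_0$ is the maximum set of $m_\zeta$, a smooth connected divisor fixed by $\zeta$. It has multiplicity one, since the closure of a general $\C^*$-orbit is a section. The flow of $-J\zeta$ preserves $\Sigma$, permutes the fibres, and is conjugate near $X_0$ to a contraction of the normal bundle. Its limit is a Poisson isomorphism from a nearby fibre onto $X_0$, preserving the K\"ahler class. So the configuration is a Poisson product.

It remains to prove that $\DF(\tX,\tA)>0$ when $\max m_\zeta>0$ for all $\zeta\ne0$.

\emph{Step 4: a balanced K\"ahler form.} By \cite[Theorem 4.13]{ASU}, the Killing potentials of $F_*$ generate a maximal compact connected subgroup $K_*$ of $\Aut(X,\sigma)$. Moving $F_*$ by the identity component of $\Aut(X,\sigma)$, we may assume that $\T$ is a maximal torus of $K_*$.

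Let $g_\zeta$ be the time-one flow of $-\frac12J\zeta$, a gradient flow of $m_\zeta$. Define a map $\mathbf b$ from $\mathfrak t\oplus\R\xi$ to its dual by
\[
\mathbf b(\zeta)(\zeta')=\Av_{F_*}\big(g_\zeta^*m_{\zeta'}|_{X_1}\big).
\]
The points flowing to the maximum of $m_\zeta$ form a set of full measure in $\tX$. This set is $\C^*$-invariant, so it also has full measure in $X_1$. Hence $\mathbf b(r\zeta)(\zeta)$ increases to $\max m_\zeta>0$ as $r\to\infty$. By compactness, $\mathbf b(\zeta)(\zeta)>0$ on a large sphere. By degree theory, the image of $\mathbf b$ contains a neighbourhood of $0$.

Choose $\zeta$ with $\mathbf b(\zeta)|_{\mathfrak t}=0$ and $\mathbf b(\zeta)(\xi)>0$. Replace $\Omega$ and its moment map by their pullbacks under $g_\zeta$, which preserves the normalization. Then $\Omega$ and $m_\xi$ define a path $(\chi_s,m_s)$ of $\T$-invariant K\"ahler forms with positive geodesic curvature, and
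\begin{equation}\label{e:bal}
\Av_{F_*}(m_0)>0,\qquad \Av_{F_*}(m_\zeta|_{X_1})=0\quad(\zeta\in\mathfrak t).
\end{equation}

We claim that $\tr_{F_*}\chi_0-n$ is orthogonal to the Killing potentials of $F_*$. Pairing with them defines an $\mathrm{Ad}_\T$-invariant linear form on $\mathrm{Lie}(K_*)$, so it suffices to test $\zeta\in\mathfrak t$. Write $F_*=\chi_0+da$ with $a$ invariant. Then $k=m_\zeta+a(\zeta)$ is a potential for $\zeta$, and $(F_*,k)$ and $(\chi_0,m_\zeta)$ represent the same equivariant class. Since $\int m_\zeta\chi_0^n=0$, we obtain
\[
\int kF_*^{[n]}=0,\qquad \int k\chi_0\wedge F_*^{[n-1]}+\int m_\zeta F_*^{[n]}=0 .
\]
The claim follows from \eqref{e:bal}.

\emph{Step 5: strict positivity.} By the claim and Lemma~\ref{l:S}, there is a smooth path $F^\delta$ through $F^0=F_*$ with
\[
S(F^\delta)-\bar S-\delta(\tr_{F^\delta}\chi_0-n)=O(\delta^2).
\]
Modify the ray of Step 1 on $[0,1]$ so that it starts at $F^\delta$. Its Hamiltonians are bounded independently of small $\delta$. Along it, \eqref{e:stokes} gives
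\[
\lim_{s\to\infty}\alpha^{[n]}\Av\big(h(\tr_F\chi_s-n)+m_s\big)=(n+1)\tA^{[n+1]}-\tA^{[n+1]}-n\tA^{[n+1]}=0 .
\]
Let $L\to\infty$ in Theorem~\ref{t:slope} and use \eqref{e:DF}. We find
\[
\frac{2\pi\,\DF(\tX,\tA)}{\alpha^{[n]}}\ge\delta\Av_{F_*}(m_0)-C\delta^2,
\]
which is positive for small $\delta>0$. \qed

\subsection{Proofs of Theorem~\ref{t:GIT} and Corollary~\ref{c:Fano}}

\begin{proof}[Proof of Theorem~\ref{t:GIT}]
Suppose the $\Aut(X)$-orbit of $\sigma$ is not closed. By Kempf's theorem \cite{Ke}, there is a one-parameter subgroup $\rho$ commuting with $\T$ such that $\sigma_0=\lim_{z\to0}\rho(z)\sigma$ exists and lies in the boundary of the orbit. Indeed, Kempf's optimal parabolic subgroup contains the stabilizer of $\sigma$, and each of its maximal tori contains an optimal one-parameter subgroup.

The test configuration defined by $\rho$ \cite[\S3.3]{APS} is smooth, K\"ahler, Poisson and $\T$-equivariant. Its invariant $\DF$ is a value of the Futaki character, so it vanishes. It is not a Poisson product, because the stabilizer of $\sigma_0$ has larger dimension than that of $\sigma$. This contradicts Theorem~\ref{t:main}.

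The last assertion follows from \cite[Proposition 1]{APS}: for K-polystable $(X,\alpha)$ with reductive $\Aut(X)$, Poisson K-polystability is equivalent to polystability of $\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:Fano}]
Let $\omega$ be a K\"ahler--Einstein form, with connected holomorphic isometry group $K$. Existence implies stability by Theorem~\ref{t:GIT}.

Conversely, if the triple is Poisson K-polystable, the proof of \cite[Theorem 1]{APS} produces cscGK structures $g^*F'$. Here $g\in K^\C$, $F'\in\GK_{\sigma',\alpha}$, $\sigma'=g\cdot\lambda\sigma$, and $F'\to\omega$ in $C^{2,1/2}$ as $\lambda\to0$. By Lemma~\ref{l:def}(2), $F'\in\cC_{\sigma',\alpha}$. Write $g=k\exp(i\zeta)$ with $k\in K$ and $\zeta\in\mathrm{Lie}(K)$, and put $\sigma_r=\exp(ir\zeta)\cdot\lambda\sigma$. The function $\|\sigma_r\|^2$ is convex, so $\sigma_r$ stays small for $0\le r\le1$. Since $H^{2,0}(X)=0$, the path $\exp(ir\zeta)^*F_{\sigma_r}$ lies in $\GK_{\lambda\sigma,\alpha}$. It joins $F_{\lambda\sigma}$ to $g^*F_{\sigma'}$, and hence $g^*F'\in\cC_{\lambda\sigma,\alpha}$.
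\end{proof}

\end{document}
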